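\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\B}{{\sf B}}
\newcommand{\be}{{\rm b_1}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Torus rigidity and stability for $\CD$ and $\MCP$ spaces]{Torus rigidity and stability for $\CD$ and $\MCP$ spaces, without the splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact essentially non-branching $\CD(0,N)$ space with first Betti number $N$ is a flat torus modelled on a normed space. The space need not be infinitesimally Hilbertian: we only ask that its infinitesimal norms be uniformly smooth, with an arbitrary modulus. We also prove the corresponding stability theorem: if the lower Ricci bound is slightly negative, then a finite cover is mGH-close to such a torus. This extends the metric part of Colding's torus theorem to Finsler manifolds and to non-smooth spaces for which the splitting theorem is false. The proofs need only the measure contraction property on a cover. They rest on a second order count of lattice points in Wulff shapes.
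\end{abstract}
\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ \cite{LV,St} and the weaker measure contraction property $\MCP(K,N)$ \cite{Oh07,St} give a meaning to the bounds ${\rm Ric}\ge K$ and $\dim\le N$ on a metric measure space $(X,\sfd,\mm)$. Rigidity theorems in this setting are usually proved for $\RCD(K,N)$ spaces, that is, under the further assumption of infinitesimal Hilbertianity. There are good reasons for this:
\begin{itemize}
\item Every $N$-dimensional normed space is $\CD(0,N)$ \cite{Vi}. It has lines in all directions and in general no Euclidean factor, so the splitting theorem is false;
\item An $\MCP(0,N)$ space containing a line need not split even topologically \cite{KR};
\item The Laplacian is not linear, so there is no linear space of harmonic one-forms to which Bochner's argument could be applied.
\end{itemize}

This paper concerns the case of equality in the bound $\be\le N$. Gromov \cite{Gr} and Gallot \cite{Ga} proved that bound for manifolds of almost non-negative Ricci curvature, and Colding \cite{Co} and Cheeger--Colding \cite{CC} showed that equality forces a torus. For $\RCD$ spaces, rigidity is due to Mondino--Wei \cite{MW} and Gigli--Rigoni \cite{GR}, and stability to Mondello--Mondino--Perales \cite{MMP}. Later work treats Kato bounds \cite{CMT} and fibrations over tori \cite{HHWZ}. All of these results are Hilbertian.

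Our goal is to show that metric rigidity and stability do not depend on the Hilbertian structure. Throughout, $N\ge2$ is an integer. We use the following terms.
\begin{itemize}
\item A \emph{$\Z^b$-cover} of a compact space $X$ is a connected regular covering $\bar X\to X$ with deck group $\Z^b$. We let $\be(X)$ be the supremum of such $b$. For $\RCD$ spaces this is the revised first Betti number of \cite{MMP}.
\item A \emph{flat Minkowski torus} is the quotient by a lattice of a finite-dimensional normed space, equipped with a multiple of Lebesgue measure.
\item Let $\eta:(0,2]\to(0,1]$ be any function. We call $X$ \emph{$\eta$-smooth} if, for all $1$-Lipschitz functions $f,g$ and all $\eps\in(0,2]$,
\begin{equation}\label{eq:smooth}
\Big|D\frac{f+g}{2}\Big|\le1-\eta(\eps)\qquad\mm\text{-a.e. on }\{|D(f-g)|\ge\eps\},
\end{equation}
where $|Df|$ is the minimal weak upper gradient.
\end{itemize}
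Condition \eqref{eq:smooth} is uniform convexity of the cotangent norms, or dually uniform smoothness of the tangent norms. Infinitesimally Hilbertian spaces satisfy it with $\eta(\eps)=\eps^2/8$. Every closed reversible Finsler manifold satisfies it for some $\eta$, and so does every $\ell^p$ torus with $1<p<\infty$.

The curvature hypothesis can take either of two forms:
\begin{itemize}
\item[$({\rm H}_{K})$] $\bar X$ is a $\Z^b$-cover of the compact space $X$, and either $X$ is an essentially non-branching $\CD(K,N)$ space, or $\bar X$ is an $\MCP(K,N)$ space.
\end{itemize}
The second alternative allows branching, and includes the case in which $\bar X$ is $\CD(K,N)$ \cite{Ra}.

\begin{theorem}[Torus rigidity]\label{thm:rig}
Assume $({\rm H}_0)$ with $b=N$, and let $X$ be $\eta$-smooth for some $\eta$. Then $(X,\sfd,\mm)$ is isomorphic to an $N$-dimensional flat Minkowski torus.
\end{theorem}

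\begin{theorem}[Torus stability]\label{thm:stab}
For all $N$, $\eta$ and $\eps>0$ there is $\delta=\delta(N,\eta,\eps)>0$ such that the following holds. Assume $({\rm H}_{-\delta})$, and let $X$ be $\eta$-smooth with $\diam(X)=1$. Then $b\le N$. If $b=N$, then, after normalising the measures:
\begin{enumerate}
\item Every ball of radius $\eps^{-1}$ in $\bar X$ is $\eps$-mGH close to a ball in an $N$-dimensional normed space.
\item A finite cover of $X$ is $\eps$-mGH close to an $N$-dimensional flat Minkowski torus.
\item $X$ is $\eps$-GH close to a flat Minkowski torus of dimension at most $N$.
\end{enumerate}
\end{theorem}

For reversible Finsler manifolds, $\CD(K,N)$ is equivalent to the weighted Ricci bound ${\rm Ric}_N\ge K$ \cite{Oh09}. Theorem \ref{thm:stab} appears to be new already in that case. The closest Finsler results we know of are smooth rigidity statements. Ohta \cite{Oh15} proved a diffeomorphic splitting theorem, and a Betti number estimate for Berwald spaces. Akbar-Zadeh \cite{AZ} proved that closed manifolds of zero flag curvature are locally Minkowskian.

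For $\CD$ spaces, rigidity of the volume needs no smoothness at all.

\begin{theorem}[Volume rigidity]\label{thm:vol}
Let $\bar X$ be a $\Z^N$-cover of a compact space $X$. Assume that $\bar X$ is $\CD(0,N)$, as is the case if $X$ is essentially non-branching and $\CD(0,N)$. Then there is $\theta>0$ such that $\mm(B_r(x))=\theta r^N$ for all $x\in\bar X$ and all $r>0$.
\end{theorem}

These results fall short of a complete extension of \cite{MMP} in three respects. We do not prove that the space in Theorem \ref{thm:stab} is rectifiable or homeomorphic to a torus. We do not treat non-integer $N$. Finally, we do not know whether $\eta$-smoothness can be dropped from Theorems \ref{thm:rig} and \ref{thm:stab}.

\subsection{Outline of the arguments and organisation of the paper}

Consider first Theorem \ref{thm:rig}. From far away, $\bar X$ looks like $\R^N$ with its stable norm. Let $\theta R^N$ be the leading term of the volume of large balls. We compare two estimates.
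\begin{itemize}
\item The Bishop--Gromov inequality gives $\mm(B_R(x))\ge\theta R^N$, with no error term.
\item Each unit covector $p$ of the stable norm has an equivariant Busemann-type function $b_p$. These functions confine the orbit points in $B_R(x)$ to a Wulff shape. By the quantitative Wulff inequality \cite{FMP}, this shape has a volume deficit of order at least $R^{N-2}$, unless $p\mapsto b_p(y)-b_p(x)$ is linear.
\end{itemize}
If the stable norm is $C^1$, a smoothed count of the lattice points in the Wulff shape agrees with its volume up to $o(R^{N-2})$. The two estimates then force $b_p=p\circ F$, up to constants, for a single map $F:\bar X\to\R^N$, and $F$ turns out to be an isometry. Burago and Ivanov \cite{BI} used such families of functions to bound the volume growth of Riemannian tori from below. Here they give a bound from above.

The stable norm of a Riemannian torus is in general not $C^1$, so this regularity has to come from the curvature bound. We obtain it from the near equality in the measure contraction property at large scales. That argument applies along converging sequences, which is why stability follows too.

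Section \ref{s:back} collects background. In Section \ref{s:betti} we bound the first Betti number and produce a periodic limit space. Section \ref{s:vol} contains the counting inequality and the proof of Theorem \ref{thm:vol}, and Section \ref{s:iso} the construction of $F$. The regularity of the norm is proved in Section \ref{s:norm}, and the two main theorems in Section \ref{s:proof}. The appendix contains the estimate on lattice sums.

\section{Background}\label{s:back}

\subsection{Metric measure spaces}
All spaces are proper and geodesic, and carry a Radon measure of full support. Balls are open. Coverings carry the lifted length metric and the lifted measure. We write $e_t(c)=c_t$ for the evaluation map on curves.

We use two properties of the minimal weak upper gradient of a Lipschitz function $f$ \cite{AGS,Gi}. First, $|Df|\le{\rm Lip}(f)$. Second, let $\pi$ be a probability measure on constant speed geodesics $c:[s,1]\to X$ of bounded length, with $(e_t)_\sharp\pi\le C\mm$ for all $t$. Then
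\begin{equation}\label{eq:wug}
|(f\circ c)'(t)|\le|Df|(c_t)\,|\dot c|\qquad\text{for $\pi$-a.e. $c$ and a.e. $t$.}
\end{equation}
Condition \eqref{eq:smooth} is invariant under rescaling of $\sfd$ and of $\mm$. It passes to coverings, by the locality of $|Df|$ and McShane's extension theorem.

\subsection{Synthetic Ricci curvature lower bounds}
Except in Theorem \ref{thm:vol}, curvature enters only through the following condition, where $\delta\ge0$ and $1/0=\infty$.
\begin{itemize}
\item[$({\rm C}_\delta)$] For every $x$ and $0<R<1/\delta$ there is a probability measure $\pi$ on geodesics $c:[0,1]\to X$ with $c_0=x$, such that $(e_1)_\sharp\pi$ is the normalised restriction of $\mm$ to $B_R(x)$ and
$$(e_t)_\sharp\pi\le\frac{1+\delta}{t^N}\,\frac{\mm}{\mm(B_R(x))}\qquad\text{for all }t\in(0,1].$$
\end{itemize}
As $(e_t)_\sharp\pi$ is concentrated on $B_{tR}(x)$, this condition implies
\begin{equation}\label{eq:BG}
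(1+\delta)\,\mm(B_r(x))\ge(r/R)^N\mm(B_R(x)),\qquad0<r\le R<1/\delta.
\end{equation}

\begin{lemma}\label{lem:cover}
For every $\delta>0$ there is $K=K(N,\delta)<0$ such that $({\rm H}_K)$ implies $({\rm C}_\delta)$ for $\bar X$. Likewise, $({\rm H}_0)$ implies $({\rm C}_0)$. If $X$ is essentially non-branching and $\CD(0,N)$, then $\bar X$ is $\CD(0,N)$.
\end{lemma}

\begin{proof}
If $\bar X$ is $\MCP(K,N)$, this is immediate from the definition in \cite{Oh07}.

In the other case we argue as in \cite[Section 2]{MMP}. Optimal geodesic plans between absolutely continuous measures on $X$ are unique \cite{CM}. Hence $X$ satisfies the strong $\CD^e(K,N)$ condition, which is local and is equivalent to the strong $\CD^*(K,N)$ condition \cite[3.12--3.14]{EKS}. So $\bar X$ satisfies these conditions too, and $\CD^*(0,N)$ is $\CD(0,N)$.

Transport the normalised measure on $B_r(x)$ to the one on $B_R(x)$. The pointwise density estimate of \cite[3.12--3.13]{EKS} bounds the density at time $t$ by $\sigma^{(t)}_{K/N}(R+r)^{-N}/\mm(B_R(x))$. Here $\sigma^{(t)}_{-a^2}(R)=\sinh(taR)/\sinh(aR)\ge t\,aR/\sinh(aR)$ and $\sigma^{(t)}_0=t$. Let $r\to0$ and take a weak limit of the plans.
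\end{proof}

\subsection{Periodic spaces}
A \emph{periodic space} is a metric measure space with a proper cocompact action of $\Z^N$ by measure preserving isometries. Such an action is free. We fix a bounded Borel fundamental domain $\Omega$ and normalise $\mm(\Omega)=1$.

By Burago's theorem \cite{Bu} (see also \cite{CS}), there are a norm $\|\cdot\|$ on $\R^N$, the \emph{stable norm}, and a constant $C$ such that
\begin{equation}\label{eq:burago}
\|\gamma\|\le\sfd(x,\gamma x)\le\|\gamma\|+C\qquad\text{for all }x\in X,\ \gamma\in\Z^N.
\end{equation}
Let $\B$ be its closed unit ball, and let $|E|$ be the Lebesgue measure of $E\subset\R^N$. It follows from \eqref{eq:burago} that, as $R\to\infty$,
\begin{equation}\label{eq:cone}
(X,R^{-1}\sfd,R^{-N}\mm,x)\to(\R^N,\|\cdot\|,\mathcal L^N,0)\quad\text{in the pmGH sense.}
\end{equation}
In particular $R^{-N}\mm(B_R(x))\to|\B|$. So if \eqref{eq:BG} holds with $\delta=0$, then
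\begin{equation}\label{eq:lower}
\mm(B_r(x))\ge|\B|\,r^N\qquad\text{for all }x\in X,\ r>0.
\end{equation}

\subsection{The quantitative Wulff inequality}
Let $S^*$ be the unit sphere of the dual norm. Let $\kappa$ be the cone probability measure on $\partial\B$, so that $\kappa(E)=|[0,1]\cdot E|/|\B|$. For $\kappa$-a.e. $\zeta$ there is a unique $p_\zeta\in S^*$ with $p_\zeta(\zeta)=1$. The push-forward $\sigma$ of $\kappa$ under $\zeta\mapsto p_\zeta$ is an even probability measure on $S^*$.

We say that the norm is $C^1$ if it is so away from the origin. Equivalently, $S^*$ contains no segment. In that case $\zeta\mapsto p_\zeta$ is everywhere defined, continuous and onto, so $\sigma$ has full support.

\begin{theorem}[{Figalli--Maggi--Pratelli \cite[Theorem 1.1]{FMP}}]\label{thm:FMP}
There is $c_N>0$ with the following property. Let $W\subset\R^N$ be a convex body with the origin in its interior. Set
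$$\rho=\big(|W|/|\B|\big)^{1/N},\qquad A(W)=\inf_z\frac{|W\triangle(z+\rho\B)|}{|W|},\qquad h_W(p)=\sup_Wp.$$
Then $\rho\,(1+c_NA(W)^2)\le\int h_W\,d\sigma$.
\end{theorem}

This is their inequality for the perimeter of $\B$ with respect to the anisotropy $W$. That perimeter equals $N|\B|\int h_W\,d\sigma$.

\section{Upper bound on the first Betti number and periodic limits}\label{s:betti}

We start with a version of a lemma of Gromov \cite{Gr}; compare \cite[Section 3]{MMP}.

\begin{lemma}\label{lem:gromov}
Let $\bar X$ be a $\Z^b$-cover of $X$, with $\diam(X)\le1$, and let $x\in\bar X$. The deck group has a finite index subgroup $\Gamma'$ with a basis $\gamma_1,\dots,\gamma_b$ such that
$$\sfd(x,\gamma_jx)\le3\ \text{ for all }j,\qquad\sfd(x,\gamma x)>3/2\ \text{ for all }\gamma\in\Gamma'\setminus\{0\}.$$
\end{lemma}

\begin{proof}
The finite set $S=\{\gamma:\sfd(x,\gamma x)\le3\}$ generates the deck group. Among the independent $b$-tuples in $S$, choose one generating a subgroup $\Gamma'$ of maximal index. Suppose that $\gamma=\sum a_j\gamma_j\ne0$ moves $x$ by at most $3/2$, and that $a_k\ne0$. Then $2\gamma\in S$, and replacing $\gamma_k$ by $2\gamma$ multiplies the index by $2|a_k|>1$. This is a contradiction.
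\end{proof}

Now let $\bar X_i$ be $\Z^{b_i}$-covers of spaces $X_i$ of diameter $1$, with $b_i\ge N$. Assume that they satisfy $({\rm C}_{\delta_i})$, where $\delta_i\to0$. Choose $x_i\in\bar X_i$ and normalise $\mm_i(B_1(x_i))=1$. Let $\Gamma_i$ be the deck groups and $\Gamma_i'$ the subgroups given by Lemma \ref{lem:gromov}.

By \eqref{eq:BG}, a subsequence converges in the pmGH sense to a space $(Y,\sfd,\mm,y)$, which satisfies \eqref{eq:BG} with $\delta=0$. By \cite[Proposition 3.6]{FY} we may assume that $\Gamma_i'\subset\Gamma_i$ converge equivariantly to closed groups $G'\subset G$ of isometries of $Y$. These groups are abelian and preserve $\mm$. The orbit $Gy$ is $1$-dense, and every non-trivial element of $G'$ moves $y$ by at least $3/2$. By \cite[Theorem 2.1]{Fu}, the quotients converge in the pointed GH sense:
\begin{equation}\label{eq:quot}
\bar X_i/\Gamma_i'\to Y/G',\qquad X_i\to Y/G.
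\end{equation}

\begin{proposition}\label{prop:limit}
We have $b_i=N$ for large $i$. After passing to a subsequence, the bases of the groups $\Gamma_i'$ converge to a basis of a subgroup $\Z^N\subset G'$, and this subgroup makes $Y$ a periodic space.
\end{proposition}

\begin{proof}
\textbf{Step 1}. The rank.

Pass to a subsequence along which $b=\min\{b_i,N+1\}$ is constant and the first $b$ basis elements converge. Their limits define an action of $\Z^b$ on $Y$ in which every non-zero element moves $y$ by at least $3/2$. The action is therefore proper.

For each integer $R\ge1$, the ball $B_{3bR+1}(y)$ contains $R^b$ disjoint translates of $B_{1/2}(y)$. Since $\mm(B_R(y))\le CR^N$ for $R\ge1$, we get $b\le N$. The argument applies to every subsequence, so $b_i=N$ for large $i$.

\textbf{Step 2}. Cocompactness.

Suppose that $Y/\Z^N$ is unbounded. For every $k\ge1$ there is then a point at distance exactly $4k$ both from $y$ and from the orbit $\Z^Ny$. Choose $g_k\in G$ with $g_ky$ within distance $1$ of that point.

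The distance from $\Z^Ny$ is constant on the orbit $\Z^Ng_ky$, with value in $[4k-1,4k+1]$. So these orbits are at least $2$ apart from each other. Each of them is $3/2$-separated, because $G$ is abelian. Hence $B_{CR}(y)$ contains $R^{N+1}$ disjoint $G$-translates of $B_{1/2}(y)$, a contradiction for large $R$.
\end{proof}

\section{Volume of balls in periodic spaces and proof of Theorem \ref{thm:vol}}\label{s:vol}

In this section and the next, $X$ is a periodic space and $o\in X$ is fixed.

\begin{lemma}\label{lem:cal}
There are $1$-Lipschitz functions $b_p:X\to\R$, for $p\in S^*$, depending on $p$ in a Borel way, and a Borel partition $S^*=H\sqcup(-H)$, such that:
\begin{enumerate}
\item $b_{-p}=-b_p$, and $b_p(\gamma x)=b_p(x)+p(\gamma)$ for $\gamma\in\Z^N$;
\item if $p\in H$, every $x\in X$ is the origin of a unit speed ray $c$ with $b_p(c_t)=b_p(x)+t$.
\end{enumerate}
\end{lemma}

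\begin{proof}
Choose any such partition. For $p\in H$ put
$$b_p(x)=\limsup_{\gamma\to\infty}\big(p(\gamma)-\sfd(x,\gamma o)\big),\qquad b_{-p}=-b_p.$$
By \eqref{eq:burago} we have $b_p(o)\le0$. Choose $v\in\partial\B$ with $p(v)=1$. Lattice points at bounded distance from the half-line $\R_+v$ show, again by \eqref{eq:burago}, that $b_p(o)>-\infty$. The Lipschitz bound and (1) are now clear.

For (2), take $\gamma_j\to\infty$ realising the upper limit at $x$. Geodesics from $x$ to $\gamma_jo$ subconverge to a ray $c$ with $b_p(c_t)\ge b_p(x)+t$. Equality holds because $b_p$ is $1$-Lipschitz.
\end{proof}

Given a bounded, odd, Borel function $\phi$ on $S^*$, define
$$g_\phi(z)=\sup_{p\in S^*}\big(p(z)+\phi(p)\big),\qquad W_\phi(R)=\{g_\phi\le R\},\qquad D_\phi(R)=|\B|R^N-|W_\phi(R)|.$$
The function $g_\phi$ is convex, and it differs from $\|\cdot\|$ by at most $\sup|\phi|$.

\begin{lemma}\label{lem:wulff}
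We have $D_\phi(R)\ge0$ for $R>\sup|\phi|$. If the norm is $C^1$ and
$$\liminf_{R\to\infty}R^{2-N}D_\phi(R)=0,$$
then there is $z\in\R^N$ such that $\phi(p)=p(z)$ for $\sigma$-a.e. $p$.
\end{lemma}

\begin{proof}
The body $W=W_\phi(R)$ satisfies $h_W\le R-\phi$ on $S^*$. As $\phi$ is odd and $\sigma$ is even, $\int\phi\,d\sigma=0$. So Theorem \ref{thm:FMP} gives
\begin{equation}\label{eq:rho}
\rho\,(1+c_NA(W)^2)\le R,
\end{equation}
which proves the first claim.

\textbf{Step 1}. Approximation by a translated ball.

Let $R_j\to\infty$ with $D_\phi(R_j)=o(R_j^{N-2})$, and put $W_j=W_\phi(R_j)$. Then $R_j-\rho_j=o(R_j^{-1})$, and \eqref{eq:rho} yields $A(W_j)=o(R_j^{-1})$. So there are $z_j$ with
$$|W_j\triangle(R_j\B-z_j)|=o(R_j^{N-1}).$$
The $z_j$ are bounded. Indeed $|W_j\triangle R_j\B|\le CR_j^{N-1}$, whereas $|R\B\triangle(R\B-z)|\ge cR^{N-1}\min\{\|z\|,R\}$. Along a subsequence, we may therefore replace $z_j$ by a fixed $z$.

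\textbf{Step 2}. Comparison of radial functions.

Let $\phi^*\ge\phi$ be the upper semicontinuous envelope of $\phi$. For $\zeta\in\partial\B$, the function $p\mapsto1-p(\zeta)$ on $S^*$ is non-negative and vanishes only at $p_\zeta$. Hence, as $s\to\infty$,
$$g_\phi(s\zeta)-s=\sup_p\big[\phi(p)-s(1-p(\zeta))\big]\to\phi^*(p_\zeta),\qquad\|s\zeta+z\|-s\to p_\zeta(z).$$
In the direction $\zeta$, the radial functions of $W_j$ and of $R_j\B-z$ are thus
$$R_j-\phi^*(p_\zeta)+o(1)\qquad\text{and}\qquad R_j-p_\zeta(z)+o(1).$$
Both are $R_j+O(1)$ uniformly in $\zeta$. Polar coordinates and dominated convergence give
$$0=\lim_jR_j^{1-N}|W_j\triangle(R_j\B-z)|=N|\B|\int|\phi^*(p)-p(z)|\,d\sigma(p).$$
So $\phi^*(p)=p(z)$ for $\sigma$-a.e. $p$. In particular $\phi^*$ and $\phi$ both have mean zero. Since $\phi\le\phi^*$, they agree $\sigma$-a.e.
\end{proof}

Fix a smooth non-increasing function $f:\R\to[0,1]$, with $f=1$ on $(-\infty,1]$ and $f=0$ on $[2,\infty)$. Put $\omega=-f'\ge0$. For $x,y\in X$, let $\phi_{xy}(p)=b_p(y)-b_p(x)$.

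\begin{proposition}[Counting inequality]\label{prop:count}
For every $x\in X$ and all large $R$,
\begin{equation}\label{eq:count}
\int_1^2\omega(s)\Big[\mm(B_{sR}(x))-|\B|(sR)^N+\int_\Omega D_{\phi_{xy}}(sR)\,d\mm(y)\Big]ds\le E(R),
\end{equation}
where $E(R)=O(R^{N-2})$. If the stable norm is $C^1$, then $E(R)=o(R^{N-2})$.
\end{proposition}

\begin{proof}
The functions $\phi_{xy}$ are odd, and $|\phi_{xy}|\le\sfd(x,y)$ is bounded for $y\in\Omega$. By Lemma \ref{lem:cal},
$$\sfd(x,\gamma y)\ge\sup_p\big(b_p(\gamma y)-b_p(x)\big)=g_{\phi_{xy}}(\gamma).$$
We use this inequality, the monotonicity of $f$, and then Lemma \ref{lem:lattice} from the appendix:
\begin{align*}
\int_1^2\omega(s)\,\mm(B_{sR}(x))\,ds&=\int_\Omega\sum_{\gamma\in\Z^N}f\Big(\frac{\sfd(x,\gamma y)}R\Big)d\mm(y)
\le\int_\Omega\sum_{\gamma\in\Z^N}f\Big(\frac{g_{\phi_{xy}}(\gamma)}R\Big)d\mm(y)\\
&\le\int_\Omega\int_{\R^N}f\Big(\frac{g_{\phi_{xy}}(z)}R\Big)dz\,d\mm(y)+E(R).
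\end{align*}
The inner integral equals $\int_1^2\omega(s)|W_{\phi_{xy}}(sR)|\,ds$. Since $\mm(\Omega)=1$, this is \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
The cover $\bar X$ is a periodic space. Fix $x\in\bar X$ and write $V(r)=\mm(B_r(x))$. We first follow an argument of Balogh and Krist\'aly \cite{BK}. The $t$-intermediate points between $B_r(x)$ and $B_R(x)$ lie in $B_{r+t(r+R)}(x)$. So the Brunn--Minkowski inequality for $\CD(0,N)$ spaces \cite{St} gives
$$V(r+t(r+R))^{1/N}\ge(1-t)V(r)^{1/N}+tV(R)^{1/N}.$$
Take $t=s/(r+R)$ and let $R\to\infty$. This shows that
$$V(r+s)^{1/N}\ge V(r)^{1/N}+|\B|^{1/N}s.$$
Hence $V(r)^{1/N}-|\B|^{1/N}r$ is non-decreasing and non-negative.

If it were positive somewhere, we would have $V(R)\ge|\B|(R+a)^N$ for some $a>0$ and all large $R$. As $D_\phi\ge0$, the left-hand side of \eqref{eq:count} would then be at least $cR^{N-1}$ with $c>0$. This contradicts $E(R)=O(R^{N-2})$. So $V(r)=|\B|r^N$ for all $r$.
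\end{proof}

\section{Construction of an isometry with a normed space}\label{s:iso}

The next statement involves no curvature condition.

\begin{theorem}\label{thm:iso}
Let $X$ be a periodic space whose stable norm is $C^1$ and which satisfies \eqref{eq:lower}. Then there is an isomorphism $F:(X,\sfd,\mm)\to(\R^N,\|\cdot\|,\mathcal L^N)$ with $F(\gamma x)=F(x)+\gamma$ for all $\gamma\in\Z^N$.
\end{theorem}

\begin{proof}
\textbf{Step 1}. Definition of $F$.

Apply \eqref{eq:count} at $x=o$ and use \eqref{eq:lower}. We obtain
$$\lim_{R\to\infty}R^{2-N}\int_\Omega\int_1^2\omega(s)\,D_{\phi_{oy}}(sR)\,ds\,d\mm(y)=0.$$
The integrand is non-negative. By Fatou's lemma, $\liminf_RR^{2-N}D_{\phi_{oy}}(R)=0$ for $\mm$-a.e. $y\in\Omega$. For these $y$, Lemma \ref{lem:wulff} shows that $\phi_{oy}$ agrees $\sigma$-a.e. with a linear function of $p$.

This property is invariant under $\Z^N$. It is also closed in $y$, because $y\mapsto\phi_{oy}$ is continuous into $L^2(\sigma)$ and the linear functions form a finite-dimensional subspace. As $\mm$ has full support, it holds for every $y$. Thus there is a unique $F(y)\in\R^N$ such that
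\begin{equation}\label{eq:lin}
b_p(y)-b_p(o)=p(F(y))\qquad\text{for $\sigma$-a.e. }p.
\end{equation}
The map $F$ is equivariant. Since $\sigma$ has full support and each $b_p$ is $1$-Lipschitz,
$$\|F(x)-F(y)\|\le\sfd(x,y).$$
Using a countable dense subset of $X$, we see that for $\sigma$-a.e. $p$ the identity \eqref{eq:lin} holds for all $y$ at once.

\textbf{Step 2}. $F$ is onto.

Let $P$ be the set of $p\in S^*$ such that every $x\in X$ is the origin of a unit speed ray $c$ with $p(F(c_t)-F(x))=t$. The set $P$ is closed, because $X$ is proper. By Lemma \ref{lem:cal}(2) and \eqref{eq:lin}, it contains $\sigma$-a.e. $p\in H$. Hence $P\cup(-P)=S^*$.

Let $v$ be an exposed point of $\B$, so that some $p\in S^*$ takes the value $1$ on $\B$ only at $v$. After changing the signs of $v$ and $p$, we may assume that $p\in P$. Along the corresponding rays we have $\|F(c_t)-F(x)\|\le t$ and $p(F(c_t)-F(x))=t$. This forces $F(c_t)=F(x)+tv$. Therefore $F(X)+\R_+v\subset F(X)$.

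By Straszewicz's theorem, $\B$ is the closed convex hull of its exposed points, so they span $\R^N$. Hence $F(X)$ contains a translate of an open convex cone. Being $\Z^N$-periodic, it equals $\R^N$.

\textbf{Step 3}. $F$ is an isomorphism.

The measure $\mu=F_\sharp\mm$ is periodic, with mass $1$ on each unit cell. Let $U_r(z)$ denote the open balls of the norm. Since $B_r(x)\subset F^{-1}(U_r(F(x)))$, Step 2 and \eqref{eq:lower} give
$$\mu(U_r(z))\ge|\B|r^N\qquad\text{for every }z\in\R^N.$$
By Fubini's theorem, the average of the left-hand side over a unit cell is $|\B|r^N$. So equality holds for a.e. $z$, and by lower semicontinuity for every $z$. Thus $\mu=\mathcal L^N$.

Moreover, by \eqref{eq:lower}, the set $B_r(x)$ has full measure in $F^{-1}(U_r(F(x)))$. The open set
$$\{y:\|F(y)-F(x)\|<r<\sfd(x,y)\}$$
is therefore null, hence empty. As $x$ and $r$ are arbitrary, $F$ is an isometry.
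\end{proof}

\section{Regularity of the limit norm}\label{s:norm}

This is the only section in which \eqref{eq:smooth} is used.

\begin{proposition}\label{prop:C1}
Let $(X_i,\sfd_i,\mm_i,x_i)$ be $\eta$-smooth spaces satisfying $({\rm C}_{\delta_i})$, with $\delta_i\to0$. If they converge in the pmGH sense to $(\R^N,\|\cdot\|,\mathcal L^N,0)$, then $\|\cdot\|$ is $C^1$.
\end{proposition}

\begin{proof}
Suppose that $p\ne q$ and $\bar p=(p+q)/2$ all lie in $S^*$. Realise the convergence in a common metric space, and extend $p$ and $q$ to $1$-Lipschitz functions on it. On $X_i$, let $h_i$ be the average of the two extensions and $\psi_i$ their difference. Along a subsequence,
$$(1-|Dh_i|)\,\mm_i\rightharpoonup k\,\mathcal L^N,\qquad|D\psi_i|\,\mm_i\rightharpoonup w\,\mathcal L^N,$$
for some bounded non-negative functions $k$ and $w$. By \eqref{eq:smooth} we have $|D\psi_i|\le\eps+\frac2{\eta(\eps)}(1-|Dh_i|)$. Hence
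\begin{equation}\label{eq:wk}
w\le\eps+\frac{2k}{\eta(\eps)}\qquad\text{a.e., for every }\eps\in(0,2].
\end{equation}

\textbf{Step 1}. There is $k_0>0$ with $k\ge k_0$ a.e.

Let $a\in(0,2]$ be the mean of $|p-q|$ over $\B$, and put $s=a/4$. Given $z\in\R^N$ and $r>0$, choose $z_i\in X_i$ converging to $z$. Let $\pi_i$ be the plan given by $({\rm C}_{\delta_i})$ for $B_r(z_i)$. Then
$$\int|\psi_i(c_1)-\psi_i(c_0)|\,d\pi_i\to ar,\qquad|\psi_i(c_s)-\psi_i(c_0)|\le2sr=\frac{ar}2.$$
On the other hand, \eqref{eq:wug} gives
$$\int|\psi_i(c_1)-\psi_i(c_s)|\,d\pi_i\le\frac{r(1+\delta_i)}{s^N\,\mm_i(B_r(z_i))}\int_{B_r(z_i)}|D\psi_i|\,d\mm_i.$$
So the mean of $w$ over every ball is at least $as^N/2$, and therefore $w\ge as^N/2$ a.e. Now apply \eqref{eq:wk} with $\eps=as^N/4$.

\textbf{Step 2}. The contraction fills the balls.

Now let $\pi_i$ be the plan for $B_1(x_i)$. The measure $(e_t)_\sharp\pi_i$ is concentrated on $B_t(x_i)$, and its density is at most
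$$M_{i,t}=\frac{1+\delta_i}{t^N\mm_i(B_1(x_i))}.$$
Since the limit measure is $\mathcal L^N$, we have $M_{i,t}\,\mm_i(B_t(x_i))\to1$ uniformly for $t\in[1/2,1]$. Hence $(e_t)_\sharp\pi_i$ differs from $M_{i,t}\,\mm_i|_{B_t(x_i)}$ by $o(1)$ in total variation. In particular, for uniformly bounded functions $\Phi_i\ge0$ and uniformly in $t\in[1/2,1]$,
\begin{equation}\label{eq:fill}
\int\Phi_i(c_t)\,d\pi_i\ge\frac1{|\B|}\int_{B_{1/2}(x_i)}\Phi_i\,d\mm_i-o(1).
\end{equation}

\textbf{Step 3}. Conclusion.

The functions $u_i=\sfd_i(x_i,\cdot)-h_i+h_i(x_i)$ are non-negative. They converge locally uniformly to $U(z)=\|z\|-\bar p(z)$. Along $\pi_i$-a.e. geodesic, \eqref{eq:wug} gives
$$(u_i\circ c)'(t)\ge\sfd_i(x_i,c_t)\,\big(1-|Dh_i|(c_t)\big)\ge0\qquad\text{for a.e. }t\in[1/2,1].$$
Fix $\tau>0$. Take a non-decreasing $C^1$ function $\chi:[0,\infty)\to[0,2\tau]$ with $\chi'=1$ on $[0,\tau]$ and $\chi'=0$ on $[2\tau,\infty)$. Integrating the derivative of $\chi(u_i\circ c)$, we find
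$$\int_{1/2}^1\int\big[\chi'(u_i)\,\sfd_i(x_i,\cdot)\,(1-|Dh_i|)\big](c_t)\,d\pi_i\,dt\le2\tau\,\pi_i\big(\{u_i(c_{1/2})\le2\tau\}\big).$$
Let $Q=\{z:\|z\|\le1/2,\ U(z)\le2\tau\}$, a set of positive measure. We pass to the limit, using \eqref{eq:fill} and Step 1 on the left and the density bound on the right:
\begin{equation}\label{eq:flux}
\frac{k_0}2\int_{\{\|z\|\le1/2,\ U\le\tau\}}\|z\|\,dz\le2\tau\cdot2^N|Q|.
\end{equation}
Choose $v\in\partial\B$ with $U(v)=0$. The function $U$ is subadditive and positively homogeneous. So on the set $\frac14Q+\frac38v$ we have $U\le\tau/2$ and $\frac14\le\|z\|\le\frac12$. The left-hand side of \eqref{eq:flux} is therefore at least $k_04^{-N}|Q|/8$. This gives $k_0\le16\cdot8^N\tau$, which is false for small $\tau$.
\end{proof}

\section{Proof of Theorems \ref{thm:rig} and \ref{thm:stab}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
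The cover $\bar X$ is periodic and $\eta$-smooth. By Lemma \ref{lem:cover} it satisfies $({\rm C}_0)$, and hence \eqref{eq:lower}. Proposition \ref{prop:C1}, applied to the rescalings in \eqref{eq:cone}, shows that the stable norm is $C^1$. Theorem \ref{thm:iso} then identifies $X$ with $(\R^N,\|\cdot\|,\mathcal L^N)/\Z^N$, up to the normalisation of the measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Suppose that the theorem fails for some $N$, $\eta$ and $\eps$. By Lemma \ref{lem:cover}, there is a sequence of $\eta$-smooth counterexamples with $b_i\ge N$ whose covers satisfy $({\rm C}_{\delta_i})$, with $\delta_i\to0$. If claim (1) fails, let $x_i$ be the centre of a ball at which it fails. We pass to the limit as in Section \ref{s:betti}. By Proposition \ref{prop:limit}, $b_i=N$ for large $i$ and $Y$ is periodic. After multiplying all measures by one constant, $Y$ satisfies \eqref{eq:lower}.

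\textbf{Step 1}. $Y$ is a normed space.

Let $\|\cdot\|$ be the stable norm of $Y$. By \eqref{eq:cone} and a diagonal argument, there are $R_i\to\infty$ with $\delta_iR_i\to0$ such that
$$(\bar X_i,R_i^{-1}\sfd_i,R_i^{-N}\mm_i,x_i)\to(\R^N,\|\cdot\|,\mathcal L^N,0).$$
The rescaled spaces are $\eta$-smooth and satisfy $({\rm C}_{\delta_iR_i})$. So the norm is $C^1$, by Proposition \ref{prop:C1}. By Theorem \ref{thm:iso}, $Y$ is isomorphic to $(\R^N,\|\cdot\|,\mathcal L^N)$, with $\Z^N$ acting by translations. Thus claim (1) holds at $x_i$ for large $i$.

\textbf{Step 2}. The quotients.

By the Mazur--Ulam theorem, the elements of $G$ are affine maps. They commute with a lattice of translations, so they are translations. Hence $G$ is a closed cocompact subgroup of $\R^N$, and $Y/G$ is a flat Minkowski torus of dimension at most $N$. Together with \eqref{eq:quot}, this proves claim (3) for large $i$.

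The subgroup $G'$ is discrete and contains $\Z^N$, so it is a lattice. By \eqref{eq:quot}, the finite covers $X_i'=\bar X_i/\Gamma_i'$ of $X_i$ converge to the $N$-dimensional flat Minkowski torus $Y/G'$. In particular their diameters are bounded.

It remains to consider the measures. Fix $L>0$. For large $i$, every non-trivial element of $\Gamma_i'$ moves every point of $B_L(x_i)$ by more than $1$. Otherwise we would obtain in the limit a translation moving $y$ by at least $3/2$ and some other point by at most $1$. Taking $L$ larger than the diameters, we see that the projections $\bar X_i\to X_i'$ are isomorphisms on balls of radius $1/4$. So the convergence of the measures on $\bar X_i$ descends to $X_i'$, and claim (2) holds for large $i$. This contradicts the choice of the sequence.
\end{proof}

\section{Appendix: lattice sums of convex functions}

Let $\|\cdot\|$ be a norm on $\R^N$, and let $f$ be the cut-off function fixed in Section \ref{s:vol}.

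\begin{lemma}\label{lem:lattice}
Fix $A>0$. Uniformly over all convex functions $g$ on $\R^N$ with $\big|g-\|\cdot\|\big|\le A$, as $R\to\infty$,
$$\sum_{\gamma\in\Z^N}f\Big(\frac{g(\gamma)}R\Big)-\int_{\R^N}f\Big(\frac{g(z)}R\Big)dz=O(R^{N-2}).$$
If the norm is $C^1$, the right-hand side can be replaced by $o(R^{N-2})$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Compactness.

Such a function $g$ is $1$-Lipschitz for the norm. Put $u=f(g/R)$ and
$$T(z)=R^{2-N}\Big(\sum_{\gamma\in\Z^N}u(z+\gamma)-\int u\Big).$$
Since $f'\le0$ and $g$ is convex, the distributional Hessian of $u$ satisfies
$$D^2u=R^{-1}f'(g/R)\,D^2g+R^{-2}f''(g/R)\,\nabla g\otimes\nabla g\le CR^{-2}\,{\rm Id}.$$
For $R\ge A$, the function $u$ is supported in $3R\B$, so only $O(R^N)$ terms of the sum contribute near any point. Hence $D^2T\le C\,{\rm Id}$. Periodic functions with this bound are uniformly Lipschitz. As $T$ has mean zero, it ranges in a compact subset of $C^0(\R^N/\Z^N)$. This proves the first claim.

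For the second claim, take arbitrary sequences $g_j$ and $R_j\to\infty$. By compactness, it suffices to show that every Fourier coefficient of the corresponding $T_j$ tends to zero.

\textbf{Step 2}. A bound on the Fourier coefficients.

Let $\ell\ne0$ be an integral linear form. Set
$$G_j(\zeta)=g_j(R_j\zeta)/R_j,\qquad E_j(\zeta)=\exp(-2\pi{\rm i}R_j\ell(\zeta)).$$
The coefficient of $T_j$ at $\ell$ is $a_j=R_j^2\int f(G_j)E_j\,d\zeta$. The convex functions $G_j$ converge uniformly to $\|\cdot\|$. So their gradients converge boundedly almost everywhere, and their Hessians converge weakly to the matrix-valued measure $\mathsf H=D^2\|\cdot\|$.

Let $0\le\chi\in C_c^\infty(\R^N)$, and let $w$ be a vector with $\ell(w)=1$. Two integrations by parts in the direction $w$ give
$$-4\pi^2R_j^2\int\chi f(G_j)E_j\,d\zeta=\int E_j\,\chi f'(G_j)\,d(\partial_w^2G_j)+\int E_j\,k_j\,d\zeta,$$
where
$$k_j=f(G_j)\,\partial_w^2\chi+2f'(G_j)\,\partial_wG_j\,\partial_w\chi+\chi f''(G_j)(\partial_wG_j)^2.$$
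The sequence $k_j$ converges in $L^1$, so the last integral tends to zero by the Riemann--Lebesgue lemma. The measures $\partial_w^2G_j$ are non-negative. So the upper limit of the modulus of the other integral is at most $C\int_{\mathcal A}\chi\,d\mathsf H(w,w)$, where $\mathcal A=\{1\le\|\zeta\|\le2\}$.

Now let $w(\zeta)$ be any continuous vector field with $\ell(w)\equiv1$. Sum the preceding estimate over a partition of unity on $3\B$, freezing $w$ on each piece, and let the mesh tend to zero. We obtain
\begin{equation}\label{eq:fourier}
\limsup_j|a_j|\le C\int_{\mathcal A}d\mathsf H\big(w(\zeta),w(\zeta)\big),
\end{equation}
with $C$ depending only on $f$.

\textbf{Step 3}. Choice of the vector field.

Differentiating Euler's identity $\zeta\cdot\nabla\|\zeta\|=\|\zeta\|$ gives $\mathsf H(\zeta,\cdot)=0$. Fix $w_0$ with $\ell(w_0)=1$. Take a continuous function $0\le\lambda\le1$ equal to $1$ on $\{|\ell|\le\tau\}$ and to $0$ on $\{|\ell|\ge2\tau\}$, and set
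$$w(\zeta)=\lambda(\zeta)\,w_0+(1-\lambda(\zeta))\,\frac{\zeta}{\ell(\zeta)}.$$
Then $\mathsf H(w,w)=\lambda^2\,\mathsf H(w_0,w_0)$. Letting $\tau\to0$ in \eqref{eq:fourier}, we get
$$\limsup_j|a_j|\le C\,\mathsf H(w_0,w_0)(\mathcal A\cap\ker\ell).$$
The measure $\mathsf H(w_0,w_0)$ is obtained by integrating the second derivatives of the norm along the lines parallel to $w_0$. Each such line meets $\ker\ell$ in one point. If the norm is $C^1$, these second derivatives have no atoms in $\mathcal A$. So the right-hand side vanishes.
\end{proof}

\begin{thebibliography}{HHWZ26}

\bibitem[AZ88]{AZ} H. Akbar-Zadeh, \emph{Sur les espaces de Finsler \`a courbures sectionnelles constantes}, Acad. Roy. Belg. Bull. Cl. Sci. \textbf{74} (1988).

\bibitem[AGS14]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. \textbf{195} (2014).

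\bibitem[BK23]{BK} Z. M. Balogh and A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. \textbf{385} (2023).

\bibitem[Bur92]{Bu} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. \textbf{9} (1992).

\bibitem[BI95]{BI} D. Burago and S. Ivanov, \emph{On asymptotic volume of tori}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem[CMT22]{CMT} G. Carron, I. Mondello and D. Tewodrose, \emph{Torus stability under Kato bounds on the Ricci curvature}, arXiv:2207.05419.

\bibitem[CM17]{CM} F. Cavalletti and A. Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017).

\bibitem[CS16]{CS} F. Cerocchi and A. Sambusetti, \emph{Quantitative bounded distance theorem and a Margulis' lemma for $\Z^n$-actions, with applications to homology}, Groups Geom. Dyn. \textbf{10} (2016).

\bibitem[CC97]{CC} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997).

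\bibitem[Col97]{Co} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. \textbf{145} (1997).

\bibitem[EKS15]{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015).

\bibitem[FMP10]{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010).

\bibitem[Fuk86]{Fu} K. Fukaya, \emph{Theory of convergence for Riemannian orbifolds}, Japan. J. Math. \textbf{12} (1986).

\bibitem[FY92]{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost non-negatively curved manifolds}, Ann. of Math. \textbf{136} (1992).

\bibitem[Gal83]{Ga} S. Gallot, \emph{Bornes universelles pour des invariants g\'eom\'etriques}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{1} (1982--1983).

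\bibitem[Gig15]{Gi} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem[GR18]{GR} N. Gigli and C. Rigoni, \emph{Recognizing the flat torus among $\RCD^*(0,N)$ spaces via the study of the first cohomology group}, Calc. Var. Partial Differential Equations \textbf{57} (2018).

\bibitem[Gro81]{Gr} M. Gromov, \emph{Structures m\'etriques pour les vari\'et\'es riemanniennes}, CEDIC, Paris, 1981.

\bibitem[HHWZ26]{HHWZ} H. Huang, X.-T. Huang, J. Wang and X. Zhu, \emph{Fibrations, the first Betti number, and almost nonnegative Ricci curvature}, arXiv:2605.24380.

\bibitem[KR15]{KR} C. Ketterer and T. Rajala, \emph{Failure of topological rigidity results for the measure contraction property}, Potential Anal. \textbf{42} (2015).

\bibitem[LV09]{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009).

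\bibitem[MMP21]{MMP} I. Mondello, A. Mondino and R. Perales, \emph{An upper bound on the revised first Betti number and a torus stability result for $\RCD$ spaces}, arXiv:2104.06208.

\bibitem[MW19]{MW} A. Mondino and G. Wei, \emph{On the universal cover and the fundamental group of an $\RCD^*(K,N)$-space}, J. Reine Angew. Math. \textbf{753} (2019).

\bibitem[Oht07]{Oh07} S. Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. \textbf{82} (2007).

\bibitem[Oht09]{Oh09} S. Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations \textbf{36} (2009).

\bibitem[Oht15]{Oh15} S. Ohta, \emph{Splitting theorems for Finsler manifolds of nonnegative Ricci curvature}, J. Reine Angew. Math. \textbf{700} (2015).

\bibitem[Raj12]{Ra} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012).

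\bibitem[Stu06]{St} K.-T. Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math. \textbf{196} (2006).

\bibitem[Vil09]{Vi} C. Villani, \emph{Optimal transport. Old and new}, Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
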